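\documentclass[]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\pitilde}{\widetilde{\pi}}
\newcommand{\tw}{\hat{\varpi}_\chi}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
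\numberwithin{equation}{section}

\title[A short proof of Perkins' twisting theorem]{A short proof of Perkins' twisting theorem for Drinfeld Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perkins proved that the eigensystem of a Drinfeld Hecke eigenform is twisted by a Dirichlet character when the translates of the form are summed against that character. We obtain his theorem from one substitution in the formula for the Hecke operator, and we treat the cusps without series expansions.

We also replace his Jacobi sum calculation, which shows that certain twists are non-zero, by the fixed point property of finite $p$-groups. It follows that every non-constant eigenform has a non-zero twist by every primitive character of conductor prime to the level.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Set-up}
Fix a power $q$ of a prime $p$. We write $A := \FF_q[\theta]$, $K := \FF_q(\theta)$ and $K_\infty := \FF_q((1/\theta))$, and $\CC_\infty$ is a completed algebraic closure of $K_\infty$, with $|\theta| = q$. Gothic letters stand for elements of the set $A_+$ of monic polynomials, and $\pfrak$ and $\qfrak$ are always irreducible.

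For $z$ in the Drinfeld half-plane $\Omega := \CC_\infty \setminus K_\infty$, let $|z|_\Im$ be the distance from $z$ to $K_\infty$. Given integers $k,m \geq 0$, the rule
\[ f|_k^m[\gamma](z) := (\det\gamma)^m (cz+d)^{-k} f\Big(\frac{az+b}{cz+d}\Big), \qquad \gamma = \smat{a}{b}{c}{d}, \]
defines a right action of $\GL_2(K)$ on the rigid analytic functions $f : \Omega \to \CC_\infty$. We put $\Gamma(1) := \GL_2(A)$, and $\Gamma_0(\mfrak)$ is its subgroup defined by $\mfrak \mid c$. Our normalizations are those of \cite{Per}.

\subsubsection{Drinfeld modular forms with character}
A \emph{Dirichlet character modulo $\mfrak$} is a homomorphism $\psi : (A/\mfrak A)^\times \to \CC_\infty^\times$. It factors through the square-free part of $\mfrak$, since the kernel of that reduction is a $p$-group and $\CC_\infty^\times$ has no $p$-torsion. Its \emph{sign} is the integer $0 \leq s_\psi \leq q-2$ with $\psi(\epsilon) = \epsilon^{s_\psi}$ for $\epsilon \in \FF_q^\times$.

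\begin{definition}
The space $M_k^m(\mfrak,\psi)$ consists of the rigid analytic functions $f$ on $\Omega$ such that
\begin{enumerate}
\item[(i)] $f|_k^m[\gamma] = \psi(d) f$ for every $\gamma = \smat{a}{b}{c}{d} \in \Gamma_0(\mfrak)$, and
\item[(ii)] $f|_k^m[\gamma]$ is bounded on $\{|z|_\Im \geq 1\}$ for every $\gamma \in \Gamma(1)$.
\end{enumerate}
We call $f$ a \emph{cusp form} if all the functions in (ii) tend to $0$ as $|z|_\Im \to \infty$.
\end{definition}

By (i), these forms are $A$-periodic.

\subsubsection{Hecke operators}
For $f \in M_k^m(\mfrak,\psi)$ one sets $T_\qfrak f := \qfrak^{k-m}\sum_\delta f|_k^m[\delta]$. Here $\delta$ runs over the matrices $\smat{1}{b}{0}{\qfrak}$ with $b \in A$ and $|b|<|\qfrak|$, together with, when $\qfrak \nmid \mfrak$, one product $\smat{\mu}{\nu}{\mfrak}{\qfrak}\smat{\qfrak}{0}{0}{1}$ whose first factor is in $\SL_2(A)$. In view of (i), this reads
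\begin{equation} \label{hecke}
(T_\qfrak f)(z) = \sum_{|b|<|\qfrak|} f\Big(\frac{z+b}{\qfrak}\Big) + \psi(\qfrak)\qfrak^k f(\qfrak z),
\end{equation}
where $\psi(\qfrak) := 0$ if $\qfrak$ divides the level $\mfrak$. The type $m$ does not appear in \eqref{hecke}, and the right side is visibly $A$-periodic.

\subsection{Goss' Question and Perkins' Theorem}
B\"ockle's Eichler--Shimura theory \cite{Boe} attaches a geometric object of rank one to a cuspidal Drinfeld eigenform. Goss \cite{Gos} asked which Drinfeld modules of rank one are accounted for in this way, and, as part of his Question 1, whether eigensystems can be twisted by characters. Perkins \cite{Per} adapted the classical twisting operator to this setting. His main theorem \cite[Theorem 2.8]{Per} says that the resulting operator $\tw$ multiplies the $T_\qfrak$-eigenvalue of a form by $\chi(\qfrak)$, for $\qfrak$ prime to the level and to the modulus $\nfrak$ of $\chi$. Over $\CC$ one reads this off from Fourier coefficients, but here neither operator acts simply on the expansion at infinity.

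Perkins' proof is the only one known to us. It obtains the transformation law from a matrix identity, and it handles the cusps by a lemma on re-expanding power series followed by three cases \cite[Lemma 2.2, Proposition 2.3]{Per}. It then moves the twisting matrices past each of the two kinds of Hecke matrices, using factorizations built from an inverse of $\qfrak$ modulo $\nfrak$ and two Euclidean divisions \cite[Proposition 2.7]{Per}. To show that some twists are non-zero, he evaluates Jacobi sums, computes the composite of two twists, and uses Goss polynomials and a uniqueness theorem of L\'opez \cite[Lemma 2.4--Corollary 2.6]{Per}.

\subsubsection{New Results}
In \S\ref{twisting} we prove Perkins' theorem in full, including the level, type, character and cuspidality of the twist. The Hecke relation, Theorem \ref{main}, is proved by substituting $z+\qfrak x$ for $z$ in \eqref{hecke} and summing over $x$. This step involves no matrices, and it also covers the primes of the level that do not divide $\nfrak$. At the cusps we use only that an affine map over $K$ rescales $|z|_\Im$, so there are no expansions and no cases.

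Section \ref{nonvan} is not needed for the theorem. There we prove non-vanishing without evaluating any character sum. Perkins' criterion requires a special $A$-expansion, whereas Proposition \ref{nonzero} applies to every non-constant eigenform when $\nfrak$ is square-free and prime to the level.

Several ingredients are borrowed. The operator is Perkins'. The matrix identity \eqref{matrix} is the classical one, which he also uses; see \cite[Proposition 3.64]{ShBook} and \cite[Proposition III.3.17]{Kob}. Our substitution expresses the principle that $T_\qfrak$ converts translation by $x$ into translation by $\qfrak x$. This principle is implicit in Perkins' factorizations, and it is familiar from the twisting endomorphisms of modular Jacobians \cite{Sh73,Rib}. Fixed vectors of $p$-groups are a standard tool in characteristic $p$, and Hattori \cite[\S 5]{Hat} applies them to Drinfeld eigensystems through the diamond operators.

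\section{Twisting by a change of variable} \label{twisting}

Fix $f \in M_k^m(\mfrak,\psi)$ and a Dirichlet character $\chi$ modulo $\nfrak$. We do not assume that $\chi$ is primitive, that $\nfrak$ is square-free, or that $\nfrak$ is prime to $\mfrak$.

\subsection{Projection operators}
Extend $\chi^{-1}$ to $A/\nfrak A$ in any way such that $\chi^{-1}(e\beta) = \chi(e)^{-1}\chi^{-1}(\beta)$ for all units $e$. For instance, one may extend it by zero, or by the values of the associated primitive character.

\begin{definition}[{\cite[Definition 2.1]{Per}}]
Let $X_\nfrak := \nfrak^{-1}A/A$, and define $w : X_\nfrak \to \CC_\infty$ by $w(\beta/\nfrak) := \nfrak^{2m-k}\chi^{-1}(\beta)$. For an $A$-periodic rigid analytic function $g$, put
\[ (\tw g)(z) := \sum_{|\beta|<|\nfrak|} \chi^{-1}(\beta)\, g|_k^m[\smat{\nfrak}{\beta}{0}{\nfrak}](z) = \sum_{x \in X_\nfrak} w(x) g(z+x). \]
\end{definition}

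If $e \in A$ is prime to $\nfrak$, then $x \mapsto ex$ permutes $X_\nfrak$ and $w(x) = \chi(e)w(ex)$. Therefore
\begin{equation} \label{rule}
\sum_{x \in X_\nfrak} w(x) g(z+ex) = \chi(e)\,(\tw g)(z).
\end{equation}

\begin{proposition} \label{modular}
If $\afrak$ is a common multiple of $\mfrak$ and $\nfrak^2$, then $F := \tw f$ belongs to $M_k^{m+s_\chi}(\afrak,\psi\chi^2)$. If $f$ is a cusp form, so is $F$.
\end{proposition}
\begin{proof}
Write $\tau_x := \smat{1}{x}{0}{1}$ for $x \in \nfrak^{-1}A$.

(i) Let $\gamma = \smat{a}{b}{c}{d} \in \Gamma_0(\afrak)$ have determinant $\epsilon$, put $e := d^2/\epsilon$, and consider
\begin{equation} \label{matrix}
\tau_x \gamma \tau_{ex}^{-1} = \begin{pmatrix} a+cx & b+(d-ae)x-cex^2 \\ c & d-cex \end{pmatrix}.
\end{equation}
This matrix is in $\Gamma_0(\mfrak)$, because $cx, cx^2 \in A$ and $d-ae = -bcd/\epsilon$. Every prime of $\mfrak$ divides $c \cdot cx^2 = (cx)^2$, so $\psi(d-cex) = \psi(d)$. Hence $f|_k^m[\tau_x\gamma](z) = \psi(d)f(z+ex)$. Summing against $w(x)$ and using \eqref{rule} gives
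\[ F|_k^m[\gamma] = \psi(d)\chi(e)F = \epsilon^{-s_\chi}\,\psi\chi^2(d)\,F, \]
which is condition (i) in type $m+s_\chi$.

(ii) Let $\gamma \in \Gamma(1)$. Since $\Gamma(1)$ is transitive on $\mathbb{P}^1(K)$, we can write $\tau_x\gamma$ as some $\gamma' \in \Gamma(1)$ times an upper triangular matrix. Thus $f|_k^m[\tau_x\gamma](z)$ is a constant multiple of $f|_k^m[\gamma'](rz+t)$ for some $r \in K^\times$ and $t \in K$. Now $|rz+t|_\Im = |r|\,|z|_\Im$. Summing over $x$, we find that $F|_k^m[\gamma]$ is bounded on $\{|z|_\Im \geq R\}$ for some power $R \geq |\afrak|$ of $q$, and that it tends to $0$ as $|z|_\Im \to \infty$ if $f$ is a cusp form.

Boundedness on the strip $\{1 \leq |z|_\Im < R\}$ is automatic. Indeed, $F|_k^m[\gamma]$ is $\afrak A$-periodic by (i), as the matrices congruent to $1$ modulo $\afrak$ form a normal subgroup of $\Gamma(1)$. The strip is covered by the $\afrak A$-translates of the affinoid $\{|z| \leq R,\ |z|_\Im \geq 1\}$, and a rigid analytic function on an affinoid is bounded.
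\end{proof}

\subsection{Commutation Relations}
Let $\qfrak \nmid \nfrak$. We let $T_\qfrak$ act on $\tw f$ at the level $\afrak = \lcm(\mfrak,\nfrak^2)$, or at any other level $\afrak$ in Proposition \ref{modular} with $\qfrak \nmid \afrak/\mfrak$. Thus $\qfrak$ divides $\afrak$ exactly when it divides $\mfrak$.

\begin{theorem} \label{main}
For every $\qfrak \nmid \nfrak$ we have
\[ T_\qfrak \tw f = \chi(\qfrak)\, \tw T_\qfrak f. \]
In particular, $T_\qfrak f = \lambda_\qfrak f$ implies $T_\qfrak \tw f = \chi(\qfrak)\lambda_\qfrak\, \tw f$.
\end{theorem}
\begin{proof}
Substitute $z+\qfrak x$ for $z$ in \eqref{hecke}:
\[ (T_\qfrak f)(z+\qfrak x) = \sum_{|b|<|\qfrak|} f\Big(\frac{z+b}{\qfrak}+x\Big) + \psi(\qfrak)\qfrak^k f(\qfrak z+\qfrak^2 x). \]
Sum against $w(x)$. By \eqref{rule} with $e = \qfrak$, $1$ and $\qfrak^2$, the result is
\[ \chi(\qfrak)\,(\tw T_\qfrak f)(z) = \sum_{|b|<|\qfrak|} F\Big(\frac{z+b}{\qfrak}\Big) + \psi(\qfrak)\chi(\qfrak)^2\qfrak^k F(\qfrak z), \]
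where $F = \tw f$. Since $F$ has character $\psi\chi^2$, the right side is $(T_\qfrak F)(z)$.
\end{proof}

\section{Non-vanishing} \label{nonvan}

We keep $f$ and $\chi$ as above. For $\dfrak \mid \nfrak$, consider the unweighted sum
\[ N_\dfrak(z) := \sum_{x \in X_\dfrak} f(z+x). \]

\begin{lemma} \label{norm}
If $N_\nfrak \neq 0$, then $\tw f \neq 0$.
\end{lemma}
\begin{proof}
Let $W$ be the $\FF_p$-span of the translates of the non-zero function $w$ on $X_\nfrak$. The $p$-group $X_\nfrak$ acts on the finite set $W$, whose order is divisible by $p$. The number of fixed points is therefore divisible by $p$, and $0$ is not the only one. In other words, $W$ contains a non-zero constant function. Translating $w$ translates the function $\sum_x w(x)f(z+x)$, so $N_\nfrak$ is a linear combination of translates of $\tw f$.
\end{proof}

We now need the parameter $u(z) := \pitilde^{-1}\sum_{a \in A}(z+a)^{-1}$, where $\pitilde$ is the Carlitz period, and two standard facts about it \cite[\S\S 5--6]{Gek}. First, an $A$-periodic rigid analytic function that is bounded on $\{|z|_\Im \geq 1\}$ has a power series expansion in $u$, which determines it. Second, for $a \in A_+$ the expansion of $u(az)$ begins with $u^{|a|}$.

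\begin{proposition} \label{nonzero}
Suppose that $\nfrak$ is square-free, that $f$ is non-constant, and that $T_\pfrak f = \lambda_\pfrak f$ for each $\pfrak \mid \nfrak$, with $\lambda_\pfrak \neq 0$ if $\pfrak$ also divides $\mfrak$. Then $\tw f \neq 0$.
\end{proposition}
\begin{proof}
By Lemma \ref{norm} it suffices to show that $N_\dfrak$ is non-constant for each $\dfrak \mid \nfrak$. We argue by induction, starting from $N_1 = f$. Let $\pfrak\dfrak \mid \nfrak$. Evaluate \eqref{hecke} for $T_\pfrak$ at $\pfrak(z+x)$ and sum over $x \in X_\dfrak$. As $X_{\pfrak\dfrak} = X_\pfrak \oplus X_\dfrak$ and multiplication by $\pfrak$ permutes $X_\dfrak$, we get
\[ N_{\pfrak\dfrak}(z) = \lambda_\pfrak N_\dfrak(\pfrak z) - \psi(\pfrak)\pfrak^k N_\dfrak(\pfrak^2 z). \]
Let $u^i$ be the least positive power of $u$ occurring in $N_\dfrak$. If $\lambda_\pfrak \neq 0$, then $u^{i|\pfrak|}$ occurs in $N_{\pfrak\dfrak}$. Otherwise $\psi(\pfrak) \neq 0$, and $u^{i|\pfrak|^2}$ occurs.
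\end{proof}

\subsection{Examples}
Perkins applies his theorem to three kinds of cusp forms. Two have level one: the discriminant $\Delta$, with $T_\qfrak\Delta = \qfrak^{q-1}\Delta$ for all $\qfrak$ \cite[\S 7]{Gek}, and Petrov's forms $f_s := \sum_{a \in A_+} a^{1+s(q-1)}u(az)$ for $s \geq 1$, with $T_\qfrak f_s = \qfrak f_s$ for all $\qfrak$ \cite{Pet}. The third is built from Gekeler's false Eisenstein series $E$ \cite[\S 8]{Gek}:
\[ E_\pfrak(z) := E(z) - \pfrak E(\pfrak z) = \sum_{a \in A_+,\ \pfrak \nmid a} a\,u(az). \]
It has weight $2$, type $1$, level $\pfrak$ and trivial character. From the series defining $u$, the sum $\sum_{|b|<|\qfrak|} u(a(z+b)/\qfrak)$ is $\qfrak u(az)$ if $\qfrak \nmid a$ and $0$ otherwise. Hence \eqref{hecke} gives $T_\qfrak E_\pfrak = \qfrak E_\pfrak$ for all $\qfrak$, including $\qfrak = \pfrak$. Theorem \ref{main} and Propositions \ref{modular} and \ref{nonzero} now recover \cite[Corollary 2.9]{Per}.

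\begin{corollary}
Let $\chi$ be a Dirichlet character of square-free modulus $\nfrak$. Then $\tw\Delta$, $\tw f_s$ and $\tw E_\pfrak$ are non-zero cusp forms. For $\qfrak \nmid \nfrak$, the operator $T_\qfrak$ multiplies the first by $\chi(\qfrak)\qfrak^{q-1}$ and the other two by $\chi(\qfrak)\qfrak$. \hfill\qed
\end{corollary}

\begin{remark}
The condition $\lambda_\pfrak \neq 0$ in Proposition \ref{nonzero} cannot simply be omitted. The form $\Delta(\pfrak z)$, of level $\pfrak$, is invariant under translation by $\pfrak^{-1}A$. It is therefore killed by $T_\pfrak$, and by $\tw$ for every non-trivial $\chi$ modulo $\pfrak$.
\end{remark}

\end{document}
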